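\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Kozlowski's Velocity Conjecture for the XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How does the velocity of a particle or hole in the massless XXZ chain depend on its rapidity? Kozlowski conjectured that for every anisotropy $\Delta$ and every magnetic field it increases across the Fermi zone and has a single maximum and a single minimum. We show that the first assertion holds for all fields exactly when $\Delta\le 1/2$. The second holds for all fields when $\Delta\le-1/\sqrt2$, but fails for small $\Delta\ne0$. For $\Delta<0$ the main step is a bound on real zeros which comes from a positive commutator.
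\end{abstract}

\tableofcontents

\section{Introduction}

In two papers \cite{K1,K2}, K. K. Kozlowski studied the dynamical correlation functions of the spin chain
$$H=J\sum_n\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\sigma^z_n\sigma^z_{n+1}\big)-\frac h2\sum_n\sigma^z_n$$
in the massless regime $J>0$, $\Delta=\cos\zeta$, $0<\zeta<\pi$, $0<h<8J\cos^2(\zeta/2)$. The singularities of the response functions and the saddle points in the large time asymptotics both depend on the shape of one function, the velocity of a particle or hole.

To define it, recall that the Bethe roots of the ground state fill an interval $[-q,q]$, the Fermi zone, with $q\to\infty$ as $h\to0$ (see \cite{YY,DGK}). We use $q\in(0,\infty)$ as the parameter instead of $h$. Let $\chi$ be the characteristic function of $[-q,q]$, put
$$k_\eta(x)=\frac1\pi\,\frac{\sin2\eta}{\cosh2x-\cos2\eta},$$
and let $\rho$ and $\sigma$ solve
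\begin{equation}\label{eqs}
\rho+k_\zeta*(\chi\rho)=k_{\zeta/2},\qquad \sigma+k_\zeta*(\chi\sigma)=-k'_{\zeta/2}.
\end{equation}
The dressed momentum has derivative $2\pi\rho$, and the dressed energy has derivative $4\pi J\sigma\sin\zeta$. Up to the factor $2J\sin\zeta$ the velocity is therefore
$$v=\sigma/\rho .$$
Holes have rapidity in $[-q,q]$. Particles have rapidity in the rest of $\R$ or on the line $\R+i\pi/2$, where $\rho$ and $\sigma$ are again given by \eqref{eqs}. We join the two lines at their ends to form a closed curve $\Gamma$.

For $\Delta=0$ the velocity is a multiple of the sine of the momentum. Kozlowski described the shape of $v$ in a restricted range of parameters and conjectured that this description holds for all $\zeta$ and all Fermi momenta \cite[Proposition C.1 and Conjecture C.2]{K1}. In our own wording, and in terms of the rapidity, the conjectured shape is as follows.

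\begin{conjecture}\label{conj}
For every $\Delta\in(-1,1)$ and every $q>0$:
\begin{enumerate}
\item[(i)] $v$ is strictly increasing on $[-q,q]$;
\item[(ii)] $\Gamma$ is the union of two arcs on each of which $v$ is strictly monotone.
\end{enumerate}
\end{conjecture}

Part (i) says that the dressed energy is a strictly convex function of the dressed momentum in the Fermi zone, so that no hole is faster than the Fermi velocity $v(q)$. Part (ii) allows at most two particle or hole saddle points on any space-time ray. We can say exactly for which $\Delta$ the first part is true.

\begin{thm}\label{threshold}
If $-1<\Delta\le1/2$, then $v'>0$ on $[-q,q]$ for every $q>0$. If $1/2<\Delta<1$ and $q$ is sufficiently large, then $v(x)>v(q)$ for some $x\in(0,q)$.
\end{thm}

For negative $\Delta$ the monotonicity extends to the particles with real rapidity.

\begin{thm}\label{line}
If $-1<\Delta<0$, then $v'>0$ on all of $\R$ for every $q>0$.
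\end{thm}

Somewhat further from the free fermion point the whole conjecture is true.

\begin{thm}\label{full}
If $-1<\Delta\le-1/\sqrt2$, then for every $q>0$ the velocity has exactly two critical points on $\Gamma$. They are a non-degenerate maximum and a non-degenerate minimum, and both lie on $\R+i\pi/2$.
\end{thm}

One might expect small $\Delta$ to be the easiest case, and the perturbative considerations in \cite{K2} suggest that there are then at most two saddle points. However, the perturbation is singular on $\R+i\pi/2$, and (ii) fails.

\begin{thm}\label{four}
For every $q>0$ there is a $\delta>0$ such that for $0<|\Delta|<\delta$ the velocity takes some value at four or more points of $\Gamma$.
\end{thm}

Thus each half of Conjecture \ref{conj} is false as stated. We do not determine the exact set of pairs $(\Delta,q)$ with $\Delta>-1/\sqrt2$ for which (ii) holds.

The closest earlier results known to us, apart from \cite{K1,K2}, are these. Signs and monotonicity of the dressed energy itself are treated in \cite{DGK,FGK}. Doyon, Yoshimura and Caux \cite{DYC} gave an iteration argument for monotonicity of the dressed velocity which covers the Lieb--Liniger gas. It needs a positive kernel which peaks on the diagonal. Here the relevant kernel is $-k_\zeta(x-y)/k_{\zeta/2}(x)$, which is negative for $\Delta>0$ and peaks off the diagonal for $\Delta<0$. A change of sign of the band curvature at strong repulsion near half filling was found, by non-rigorous methods, by Pereira, White and Affleck \cite{PWA}.

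Our approach for $\Delta<0$ is to count the real zeros of $\sigma-c\rho$. If there were three, we could divide them out. The quotient would solve a homogeneous integral equation twisted by a Blaschke product. A version of the positive commutator of Kato \cite{Ka}, studied further by Herbst and Kriete \cite{HK}, shows that the twisted equation has only the zero solution.

We write $P=-i\,d/dx$, and $Q$ for multiplication by $x$, in $L^2(\R)$. Inner products are linear in the second entry. The Fourier transform is $\hat f(\xi)=\int e^{-i\xi x}f(x)dx$, so that convolution by $f$ is $\hat f(P)$. We put $\chi^c=1-\chi$, and for $\Delta<0$ we put $\gamma=\pi-\zeta\in(0,\pi/2)$.

\section{The integral equations}

We have
\begin{equation}\label{FT}
\hat k_\eta(\xi)=\frac{\sinh((\pi/2-\eta)\xi)}{\sinh(\pi\xi/2)},\qquad 0<\eta<\pi .
\end{equation}
In particular $\|k_\zeta\|_1=|1-2\zeta/\pi|<1$. Hence the Neumann series for \eqref{eqs} converge in $L^1\cap L^\infty$, and $\rho$ and $\sigma$ depend continuously on $q\ge0$. They are real analytic on $\R$ and, with their derivatives, are $O(e^{-2|x|})$. The function $\rho$ is even and $\sigma$ is odd. For $q=\infty$ the solutions are $\rho_\infty$ and $-\rho_\infty'$, where
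$$\rho_\infty(x)=\frac1{2\zeta}\sech\frac{\pi x}\zeta .$$

On the upper line we write $\tilde f(x)=-f(x+i\pi/2)$ for $f=\rho,\sigma$, and $\tilde v=\tilde\sigma/\tilde\rho$. Since $k_\eta(x+i\pi/2)=-k_{\pi/2-\eta}(x)$,
\begin{equation}\label{top}
\tilde\rho=k_{(\pi-\zeta)/2}-k_{\pi/2-\zeta}*(\chi\rho),\qquad
\tilde\sigma=-k'_{(\pi-\zeta)/2}-k_{\pi/2-\zeta}*(\chi\sigma).
\end{equation}

For $\Delta>0$ it is better to integrate over the complement of the Fermi zone, as in \cite{YY,DGK}. Inverting $1+\hat k_\zeta(P)$ on the whole line gives
\begin{equation}\label{holes}
\rho=\rho_\infty+R_0*(\chi^c\rho),\qquad\sigma=-\rho_\infty'+R_0*(\chi^c\sigma),
\end{equation}
where
\begin{equation}\label{R0}
\hat R_0(\xi)=\frac1{2\cosh(\zeta\xi/2)}\cdot\frac{\sinh((\pi/2-\zeta)\xi)}{\sinh((\pi-\zeta)\xi/2)} .
\end{equation}
Both factors are Fourier transforms of positive functions, the second by rescaling \eqref{FT}. Thus $R_0>0$ and $\|R_0\|_1<1/2$.

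\begin{lemma}\label{pos}
The functions $\rho$ and $\tilde\rho$ are positive on $\R$. If $\Delta<0$, then $0<\sigma\le-\rho_\infty'$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The case $\Delta=0$ is trivial. If $\Delta<0$, then $-k_\zeta=k_\gamma>0$ and $-k_{\pi/2-\zeta}>0$, so $\rho>0$ and $\tilde\rho>0$. On odd functions, convolution by $k_\gamma$ has the kernel $k_\gamma(x-y)-k_\gamma(x+y)$, which is positive for $x,y>0$. Hence the terms of the Neumann series for $\sigma$ are positive on $(0,\infty)$ and increase with $q$. This gives the bounds on $\sigma$.

If $\Delta>0$, then $\rho>0$ by \eqref{holes}. Put $Z=(1-2\cosh(\zeta\xi/2)\,\widehat{\chi\rho})/\sinh(\pi\xi/2)$. By \eqref{eqs} and \eqref{top}, the Fourier transforms of $\chi^c\rho$ and $\tilde\rho$ are $Z\sinh((\pi-\zeta)\xi/2)$ and $Z\sinh(\zeta\xi/2)$. Since $\zeta<\pi-\zeta$, it follows that $\tilde\rho$ is the convolution of $\chi^c\rho$ with a positive function.
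\end{proof}

\section{A positive commutator and the real zeros of $\sigma-c\rho$}

In this section $\Delta<0$. Let $T_+$ and $T_-$ be convolution by
$$S(x)=\frac1{\pi i\sinh(x-i\gamma)}=\frac1\pi\sech\big(x+i(\pi/2-\gamma)\big)$$
and by $\overline S$, respectively. Then
\begin{equation}\label{T}
T_\pm=\frac{e^{\mp(\pi/2-\gamma)P}}{\cosh(\pi P/2)}\ge0,\qquad
\frac{T_++T_-}2=\frac{\cosh((\pi/2-\gamma)P)}{\cosh(\pi P/2)} .
\end{equation}

\begin{lemma}\label{kato}
Let $\theta,\alpha,\beta$ be real, with $\alpha+\beta=\gamma$, $\sin\beta\ne0$ and $\sin(\beta-\alpha)\ge0$. Put
$$b(x)=\frac{\sinh(x-\theta+i\alpha)}{\sinh(x-\theta+i\beta)} .$$
Then $b(Q)T_-b(Q)^*\le T_-$.
\end{lemma}

\begin{proof}
We may take $\theta=0$. We have
\begin{multline*}
\sinh(x+i\beta)\sinh(y-i\beta)-\sinh(x+i\alpha)\sinh(y-i\alpha)\\
=-i\sin(\beta-\alpha)\sinh(x-y+i\gamma).
\end{multline*}
Hence $T_--b(Q)T_-b(Q)^*$ has the kernel $\pi^{-1}\sin(\beta-\alpha)\,\phi(x)\overline{\phi(y)}$, where $\phi(x)=1/\sinh(x+i\beta)$.
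\end{proof}

\begin{remark}
Note that $T_-=e^{-\gamma P}(1+\tanh(\pi P/2))$ and that $b(x-i\gamma/2)=e^{ig(x)}$ with $g$ real. Formally, then, the lemma is an exponentiated form of Kato's theorem \cite{Ka} on the sign of $i[\tanh(\pi P/2),g(Q)]$. The kernel computation is the one for the rank one commutator in \cite{Ka} and \cite[Proposition 3.1]{HK}. It is also the positivity of the Pick kernel of a Blaschke factor in a strip.
\end{remark}

\begin{proposition}\label{zeros}
For every real $c$ the function $w=\sigma-c\rho$ has at most two real zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $D(z)=\cosh2z+\cos\gamma$, so that $k_{\zeta/2}=\sin\gamma/(\pi D)$. With $\mu=\chi w$ we have
\begin{equation}\label{weq}
w=w_0+k_\gamma*\mu,\qquad w_0=\frac{\sin\gamma}\pi\,\frac{D'-cD}{D^2} .
\end{equation}
Suppose $\theta_1,\theta_2,\theta_3$ are real zeros of $w$, repeated at most according to multiplicity. Put
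$$A(z)=\prod_{j=1}^3\sinh(z-\theta_j),\qquad B=D^2/A,\qquad y=Bw .$$
Then $y$ is real and continuous on $\R$. We first show that
\begin{equation}\label{rep}
y=\re(T_+\nu),\qquad\text{where }\nu(t)=B(t+i\gamma)\mu(t).
\end{equation}

For real $t$ let
$$E_t(z)=B(z)k_\gamma(z-t)-\frac1{2\pi i}\left[\frac{B(t+i\gamma)}{\sinh(z-t-i\gamma)}-\frac{B(t-i\gamma)}{\sinh(z-t+i\gamma)}\right].$$
This function changes sign under $z\mapsto z+i\pi$, and it is $O(e^{-|\re z|})$ as $|\re z|\to\infty$, uniformly for $|t|\le q$. Since $2\pi ik_\gamma(z)=\coth(z-i\gamma)-\coth(z+i\gamma)$, the poles at $t\pm i\gamma$ cancel. Hence $AE_t$ is entire. The function $Bw_0$ has the same three properties, and therefore so does
$$E=Bw_0+\int E_t\,\mu(t)\,dt .$$
On the real axis $E=y-\re(T_+\nu)$, which has no pole at any $\theta_j$. So $E$ is entire, bounded, and tends to zero as $|\re z|\to\infty$. Thus $E=0$, which is \eqref{rep}.

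Next write $\nu=\chi ry$, where
$$r(x)=\frac{B(x+i\gamma)}{B(x)}=\left(\frac{\cosh(x+3i\gamma/2)}{\cosh(x-i\gamma/2)}\right)^2\prod_{j=1}^3\frac{\sinh(x-\theta_j)}{\sinh(x-\theta_j+i\gamma)} .$$
The last three factors are covered by Lemma \ref{kato} with $\alpha=0$ and $\beta=\gamma$. The quotient of hyperbolic cosines is $-b$, with $\theta=0$, $\alpha=3\gamma/2-\pi/2$ and $\beta=\pi/2-\gamma/2$. In that case $\sin(\beta-\alpha)=\sin2\gamma>0$. Five applications of the lemma give $r(Q)T_-r(Q)^*\le T_-$.

The function $u=\bar r\nu=\chi|r|^2y$ is real, so
$$(u,T_+u)=(u,T_-u)=(\nu,r(Q)T_-r(Q)^*\nu)\le(\nu,T_-\nu).$$
Using \eqref{rep} and $T_+\ge0$ we obtain
$$\|\nu\|^2=(u,y)=\re(u,T_+\nu)\le\tfrac12(u,T_+u)+\tfrac12(\nu,T_+\nu)\le\tfrac12(\nu,(T_++T_-)\nu).$$
The last multiplier in \eqref{T} is less than $1$ except at the origin, so $\nu=0$. Then $w$ vanishes on $[-q,q]$, and by \eqref{weq} so does $w_0$. This is impossible.
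\end{proof}

\section{Theorem \ref{line} -- monotonicity on the real line}

We continue to assume $\Delta<0$. For $x>0$ we have $k_\eta(x)=\frac2\pi\sum_{n\ge1}\sin(2n\eta)e^{-2nx}$. So for large $x$, the functions $e^{2x}\rho$ and $e^{2x}\sigma$ are convergent power series in $e^{-2x}$ whose coefficients are continuous in $q$. The constant term of the first is positive. Hence
$$v(x)=v_\infty-\tau(q)e^{-2x}+O(e^{-4x}),$$
where $\tau$ is continuous on $[0,\infty)$ and the expansion may be differentiated. For $q=0$ we have $v=2\sinh2x/D$, so $\tau(0)=4\cos\gamma>0$.

\begin{lemma}\label{tau}
If $q>0$ and $\tau(q)>0$, then $v'>0$ on $\R$.
\end{lemma}

\begin{proof}
The function $v'$ is even, and it is positive for large $x$. Suppose $v'(x_0)<0$ for some $x_0>0$. Then $v$ has a local minimum at some $x_1>x_0$ with $v(x_1)<v(x_0)$, and $v(x_1)>0=v(0)$ by Lemma \ref{pos}. So $\sigma-v(x_1)\rho$ has a double zero at $x_1$ and another zero in $(0,x_0)$, contrary to Proposition \ref{zeros}. Thus $v'\ge0$. A zero of $v'$ would now be a zero of $v''$, and so a triple zero of some $\sigma-c\rho$.
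\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
It suffices to show that $\tau$ never vanishes. Otherwise let $q>0$ be its first zero. By Lemma \ref{tau} and continuity in $q$, the function $v$ is non-decreasing. So $w=\sigma-v_\infty\rho$ is non-positive, and $w=O(e^{-6x})$ as $x\to+\infty$. Since $w$ is analytic and not identically zero, the functions
$$M(s)=-\int e^{sx}\chi w\,dx,\qquad N(s)=-\int e^{sx}\chi^cw\,dx$$
are positive for $-2<s<6$. They are analytic for $-2<\re s<6$.

For $|s|<2$ we take the Laplace transform of \eqref{weq} using \eqref{FT}, and we use the identity
$$\sin\frac{\pi s}2-\sin\frac{(\pi-2\gamma)s}2=2\cos\frac{\zeta s}2\,\sin\frac{\gamma s}2 .$$
The result is
\begin{equation}\label{sumrule}
N(s)\sin\frac{\pi s}2+\sin\frac{\gamma s}2\left[s-v_\infty+2M(s)\cos\frac{\zeta s}2\right]=0 .
\end{equation}
By analytic continuation this holds for $-2<s<6$. At $s=2$ it gives $2-v_\infty=-2M(2)\cos\zeta>0$.

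Now take $s=\min\{2\pi/\gamma,\ \max\{4,3\pi/\zeta\}\}$, which lies in $[4,6)$. If $s=2\pi/\gamma$, then $4<s<6$, so the first term of \eqref{sumrule} is positive while the second is zero. If $s<2\pi/\gamma$, the first term is non-negative. Also $\sin(\gamma s/2)>0$, $s>v_\infty$ and $3\pi/2\le\zeta s/2<2\pi$, so the second term is positive. Both cases contradict \eqref{sumrule}.
\end{proof}

\section{Theorem \ref{threshold} -- the threshold $\Delta=1/2$}

For $\Delta<0$ the theorem follows from Theorem \ref{line}, and for $\Delta=0$ we have $v=2\tanh2x$. So let $\Delta>0$. We rescale by setting
$$p(x)=2\zeta\,\rho(\zeta x/\pi),\qquad e(x)=\frac{2\zeta^2}\pi\,\sigma(\zeta x/\pi),\qquad V=e/p,\qquad\ell=\pi q/\zeta .$$
Thus $V(x)$ is a positive multiple of $v(\zeta x/\pi)$. Let $\chi_+$ and $\chi_-$ be the characteristic functions of $(\ell,\infty)$ and $(-\infty,-\ell)$. In this section $\chi^c=\chi_++\chi_-$. Equations \eqref{holes} and \eqref{R0} become
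\begin{equation}\label{scaled}
p=\sech+R*(\chi^cp),\qquad e=\sech\cdot\tanh+R*(\chi^ce),
\end{equation}
where
$$R=\frac{\sech}{2\pi}*j,\qquad j(x)=\frac m{2\pi}\,\frac{\sin\beta}{\cosh mx+\cos\beta},\qquad m=\frac{2\zeta}{\pi-\zeta},\qquad\beta=\pi\Big(1-\frac m2\Big).$$
Here $0<m<2$ and $\|R\|_1=\beta/2\pi$. The condition $\Delta\le1/2$ is equivalent to $m\ge1$. Since $R>0$, the Neumann series for \eqref{scaled} give
\begin{equation}\label{basic}
p\ge\sech,\qquad p\pm e\ge(1\pm\tanh)\sech,\qquad\sup\chi^cp\le\frac{\sech\ell}{1-\|R\|_1}.
\end{equation}
In particular $|V|<1$.

\begin{lemma}\label{step}
Suppose $0<\Delta\le1/2$. If $0\le\theta\le\ell$ and $V(\theta)\le V(\ell)$, then $V'(\theta)>0$.
\end{lemma}

\begin{proof}
Now $\|R\|_1\le1/4$, so \eqref{scaled} and \eqref{basic} give
\begin{equation}\label{pbound}
\chi^cp\le\tfrac43\sech\ell,\qquad p(\theta)\le\sech\theta+\tfrac13\sech\ell\le\tfrac43\sech\theta .
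\end{equation}
Put $c=V(\theta)$, $w=e-cp$ and $z=w'+w$. Applying $d/dx+1$ to the equation for $w$, we find
\begin{equation}\label{zeq}
z=g+(R'+R)*(\chi_-w)+w(\ell)R(\cdot-\ell)+R*(\chi_+z),
\end{equation}
where $g=(1-\tanh)(1+2\tanh-c)\sech$. Note that $g>0$ on $[0,\infty)$, and that $w(\ell)\ge0$ by hypothesis.

We estimate the second term on the right. Since $1\le m<2$ and $\cos\beta\ge0$, we have $j(x)\le\frac2\pi e^{-x}$ for all $x$. Also $\sech'x+\sech x=e^{-x}\sech^2x$. Hence
$$0\le R'(x)+R(x)\le\frac2{\pi^2}e^{-x}.$$
On $(-\infty,-\ell)$ we have $|w|\le2p\le\frac83\sech\ell$. Therefore, for $x\ge0$,
$$|(R'+R)*(\chi_-w)(x)|\le\frac{16}{3\pi^2}e^{-x-\ell}\sech\ell\le\varepsilon\sech x,\qquad\varepsilon=\frac{16}{3\pi^2}\sech^2\ell .$$

Adding $\varepsilon$ times the equation for $p$ to \eqref{zeq}, we obtain
$$z+\varepsilon p\ge g+R*\big(\chi_+(z+\varepsilon p)\big)\qquad\text{on }[0,\infty).$$
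The function $z+\varepsilon p$ is bounded and $\|R\|_1<1$, so its infimum on $[0,\infty)$ cannot be negative. Consequently $z+\varepsilon p\ge g$ there.

Finally let $t=\tanh\theta$. We have $z(\theta)=p(\theta)V'(\theta)$. By \eqref{basic} and \eqref{pbound}, $1-c\ge\frac34(1-t)$, so that $1+2t-c\ge\frac34(1+t)$. Thus
$$V'(\theta)\ge\frac{g(\theta)}{p(\theta)}-\varepsilon\ge\frac9{16}\sech^2\theta-\frac{16}{3\pi^2}\sech^2\ell>0,$$
because $27\pi^2>256$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Let $0<\Delta\le1/2$. By Lemma \ref{step}, $V'(\ell)>0$. If $V'$ had a zero in $[0,\ell]$, the largest such zero $\theta$ would satisfy $V(\theta)\le V(\ell)$, contrary to the lemma. Since $V'$ is even, the first assertion follows.

Now let $\Delta>1/2$, so that $m<1$. Below, $C_1,C_2,\dots$ are positive constants depending only on $\zeta$. The function $e^{m|x|}j(x)$ lies between two positive constants. Since $e^{m|x|}\sech x$ is integrable, the same is true of $e^{m|x|}R(x)$. In particular $R(x-L)\le C_1e^{mL}R(x)$ for all $x$ and all $L\ge0$.

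Put $u=p-e$ and $d=u/p=1-V$. Then $u>0$ and
$$u(x)=e^{-x}\sech^2x+R*(\chi^cu)(x).$$
By \eqref{basic}, $p(\ell)\le4e^{-\ell}$, and $u\ge e^{-\ell-1}$ on $[-\ell-1,-\ell]$. Keeping only this interval in the convolution gives
\begin{equation}\label{dlower}
d(\ell)\ge C_2e^{-2m\ell}.
\end{equation}
On the other hand, for $0<L<\ell$,
$$u(\ell-L)\le4e^{-3(\ell-L)}+C_1e^{mL}u(\ell),\qquad p(\ell-L)\ge e^{-(\ell-L)}.$$
Hence
$$d(\ell-L)\le4e^{-2(\ell-L)}+4C_1e^{-(1-m)L}d(\ell).$$
Fix $L$ so that $4C_1e^{-(1-m)L}\le1/2$. Since $m<1$, \eqref{dlower} shows that the first term is less than $d(\ell)/2$ for all large $\ell$. For such $\ell$ we have $V(\ell-L)>V(\ell)$.
\end{proof}

\section{Theorem \ref{full} -- the case $\Delta\le-1/\sqrt2$}

Here $0<\gamma\le\pi/4$. We parametrize $\Gamma$ by the bare momentum $\varphi$, defined by
$$e^{i\varphi(\lambda)}=\frac{\cosh(\lambda+i\gamma/2)}{\cosh(\lambda-i\gamma/2)} .$$
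The real line corresponds to $|\varphi|<\gamma$, with $\varphi$ increasing, and the upper line corresponds to $\gamma<|\varphi|\le\pi$. We have
$$\sin\varphi=\frac{\sin\gamma\,\sinh2\lambda}{D(\lambda)},\qquad\cos\varphi=\cos\gamma+\frac{\sin^2\gamma}{D(\lambda)} .$$
For real $t$ let $a=a(t)=2\cos\gamma-e^{-i\varphi(t)}$. The addition formulas give
\begin{gather*}
e^{i\varphi(\lambda)}-a=\frac{i\sin\gamma\,\sinh(\lambda-t-i\gamma)}{\cosh(\lambda-i\gamma/2)\cosh(t+i\gamma/2)},\\
1-|a|^2=4\cos\gamma\,(\cos\varphi(t)-\cos\gamma)>0 .
\end{gather*}
It follows that the kernel becomes a Poisson kernel:
$$\frac{k_\gamma(\lambda-t)}{k_{\zeta/2}(\lambda)}=\Pi_a(\varphi):=\frac{1-|a|^2}{|e^{i\varphi}-a|^2} .$$
This holds first for real $\lambda$, and then on $\Gamma$ because both sides are rational in $e^{i\varphi}$. Dividing \eqref{eqs} by $k_{\zeta/2}$, we see that as a function of $\varphi$ the velocity is $U=G/F$, where
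\begin{gather*}
F(\varphi)=1+\int_{-q}^q\Pi_{a(t)}(\varphi)\rho(t)\,dt,\\
G(\varphi)=\frac{2\sin\varphi}{\sin\gamma}+\int_{-q}^q\Pi_{a(t)}(\varphi)\sigma(t)\,dt .
\end{gather*}
These functions are analytic on the circle. Also $F$ is even and positive, and $G$ is odd.

Write $a=a_1+ia_2$ and $n=|a|^2$. We need some facts about the position of $a$. First, $a(-t)=\overline{a(t)}$ and $a_1\ge\sqrt2-1$. Next, for $t\ge0$,
$$\im(ae^{-i\gamma})=\sin(\varphi(t)+\gamma)-\sin2\gamma<0 .$$
Thus for all $t$
\begin{equation}\label{arg}
|\arg a|<\gamma,\qquad a_2^2\le n/2 .
\end{equation}
Finally, $a_2=\sin\varphi(t)$ and $1-n\le2(\sin^2\gamma-a_2^2)$, so that
\begin{equation}\label{size}
|a_2|(1-n)\le\frac4{3\sqrt3}\sin^3\gamma .
\end{equation}

\begin{lemma}\label{convex}
For $\pi/2\le\varphi<\pi$ we have $F''\ge0$ and $G''<0$.
\end{lemma}

\begin{proof}
Let $b=\re(ae^{-i\varphi})$ and $X=|e^{i\varphi}-a|^2=1+n-2b$. Then $X''=2b$, and $\Pi_a''$ has the sign of
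$$2X'^2-XX''=8n-4b^2-2b(1+n).$$
If $b\le0$, the left side is non-negative. If $b>0$, then $b\le|a_2|$ because $\cos\varphi\le0$, and the right side is at least
$$6n-4a_2^2-2|a_2|\ge6a_1^2-\tfrac12>0 .$$
Hence $F''\ge0$.

For $G$ we pair $t>0$ with $-t$. With $y=-\cos\varphi\in[0,1]$,
$$\Pi_a-\Pi_{\bar a}=4a_2(1-n)\frac{\sin\varphi}{W(y)},\qquad W(y)=4ny^2+4a_1(1+n)y+W_0,$$
where $W_0=(1+n)^2-4a_2^2$. By \eqref{arg}, $W_0\ge1+n^2\ge\max\{1,2n\}$. With primes on $W$ denoting derivatives in $y$, we have
$$yW'\le2(W-W_0),\qquad W''=8n,\qquad W'^2-16nW=-16a_2^2(1-n)^2\le0 .$$
Therefore
\begin{align*}
\frac1{\sin\varphi}\,\frac{d^2}{d\varphi^2}\frac{\sin\varphi}W
&=-\frac1W+\frac{3yW'}{W^2}+(1-y^2)\Big(\frac{2W'^2}{W^3}-\frac{W''}{W^2}\Big)\\
&\le\frac5W+\frac{24n-6W_0}{W^2}\le\frac5W+\frac{6W_0}{W^2}\le11 .
\end{align*}
By Lemma \ref{pos}, $\sigma>0$ on $(0,q)$ and $\int_0^q\sigma\le\rho_\infty(0)\le2/(3\pi)$. Combining this with \eqref{size} and $\sin^4\gamma\le1/4$, we get
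$$\frac{\sin\gamma}{\sin\varphi}\,G''(\varphi)\le-2+44\cdot\frac4{3\sqrt3}\cdot\frac14\cdot\frac2{3\pi}=-2+\frac{88}{9\sqrt3\,\pi}<0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
By Theorem \ref{line}, $U'>0$ on $(-\gamma,\gamma)$, and $v(t)<U(\gamma)$ for all real $t$. Suppose $\gamma\le\varphi\le\pi/2$ and $U(\varphi)\ge U(\gamma)$. By \eqref{arg} we have $\Pi_a'(\varphi)<0$, so
$$F(\varphi)U'(\varphi)=\frac{2\cos\varphi}{\sin\gamma}+\int_{-q}^q\Pi_{a(t)}'(\varphi)\big(v(t)-U(\varphi)\big)\rho(t)\,dt>0 .$$
Hence $U'$ can have no first zero in $[\gamma,\pi/2]$, and $U'>0$ on $[0,\pi/2]$.

In particular $G(\pi/2)>0=G(\pi)$. By Lemma \ref{convex}, $G>0$ on $[\pi/2,\pi)$ and $G'(\pi)<0$. So $U'(\pi)<0$, and $U$ has a critical point in $(\pi/2,\pi)$. At any such point $FU''=G''-UF''<0$, so there is only one. Since $U$ is odd, this completes the proof.
\end{proof}

\section{Theorem \ref{four} -- near the free fermion point}

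\begin{proof}[Proof of Theorem \ref{four}]
Fix $q$ and write $\zeta=\pi/2-\epsilon\eta$, where $\epsilon=\pm1$ is the sign of $\Delta$ and $\eta\downarrow0$. Let $\rho_*=k_{\pi/4}$ and $v_*=2\tanh2x$. The kernel $k_\zeta$ and its derivatives are uniformly $O(\eta)$. So $\rho$ and $k_{(\pi-\zeta)/2}$ both equal $\rho_*+O(\eta)$, while $\sigma$ and $-k'_{(\pi-\zeta)/2}$ both equal $\rho_*v_*+O(\eta)$. These estimates may be differentiated. By \eqref{top}, for $f=\rho$ or $\sigma$,
\begin{equation}\label{near}
\tilde f=f-\epsilon\,k_\eta*(\chi f)+O(\eta)\qquad\text{in }C^1(\R).
\end{equation}

Now $k_\eta(t)=\sin\eta\cos\eta/\pi(\sinh^2t+\sin^2\eta)$ is an approximate identity. It is $O(\eta)$ away from the origin, $k_\eta(0)=\pi^{-1}\cot\eta$, and
\begin{gather*}
\int_0^{2q}k_\eta\,dt=\frac12+O(\eta),\qquad\int_0^{2q}t^2k_\eta\,dt=O(\eta),\\
\int_0^{2q}tk_\eta\,dt=\frac\eta\pi\log\frac1\eta+O(\eta).
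\end{gather*}
It follows that $c:=\tilde v(q)$ tends to $v_*(q)$, while $v(q+1)$ and $\tilde v(q+1)$ tend to $v_*(q+1)$.

Let $w=\sigma-c\rho$ and $\tilde w=\tilde\sigma-c\tilde\rho$. Then $w$ is bounded in $C^2$, and $w'(q)\to\rho_*(q)v_*'(q)>0$. By \eqref{near} and Taylor's theorem,
$$0=\tilde w(q)=\Big(1-\frac\epsilon2\Big)w(q)+\epsilon\,w'(q)\,\frac\eta\pi\log\frac1\eta+O(\eta).$$
When we differentiate \eqref{near} at $q$, the only unbounded contribution comes from the jump of $\chi w$ at $q$. Thus
$$\tilde\rho(q)\tilde v'(q)=\tilde w'(q)=\epsilon\,w(q)k_\eta(0)+O(1)=-\frac{w'(q)}{\pi^2(1-\epsilon/2)}\log\frac1\eta+O(1).$$

For small $\eta$ we therefore have $\tilde v'(q)<0$. We also have
$$v(0)=\tilde v(0)=0<c<\min\{v(q+1),\tilde v(q+1)\}.$$
By Lemma \ref{pos}, $v$ and $\tilde v$ are continuous. So $\tilde v$ takes the value $c$ at $q$, at a point of $(0,q)$ and at a point of $(q,q+1)$. In addition $v$ takes the value $c$ at a point of $(0,q+1)$. These give four points of $\Gamma$.
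\end{proof}

\begin{remark}
The term which reverses the sign of $\tilde v'(q)$ grows only like $\log(1/|\Delta|)$, and it has a small coefficient. This may be why the extra critical points are easy to miss numerically.
\end{remark}

\end{document}
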